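\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\A}{\mathbb A}
\newcommand{\fL}{\mathfrak L}
\newcommand{\LL}{\mathcal L}
\newcommand{\hatL}{\widehat{\mathfrak L}}
\newcommand{\hatLL}{\widehat{\mathcal L}}
\newcommand{\Ham}{\mathrm{Ham}_c}
\newcommand{\gs}{\operatorname{\gamma\text{-}supp}}

\title{Short proofs for higher dimensional Birkhoff attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnaud, Humili\`ere and Viterbo attach to a conformally exact symplectic map a closed, invariant, $\gamma$-coisotropic set. They show that on the annulus it is Birkhoff's attractor, and that for a damped Tonelli system it contains the graph of the differential of the discounted viscosity solution. We prove these three statements in their original generality from the formal properties of spectral invariants, without quoting any result on $\gamma$-supports. We keep their fixed point construction. The annulus case is reduced to one explicit isotopy and one displacement, and the Hamilton--Jacobi case to adding a bump function to the Hamiltonian. We also give a short proof of their weak nearby Lagrangian theorem.
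\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

An area contracting embedding of the annulus into its interior, homotopic to the identity, has a smallest invariant continuum separating the two boundary circles. This is its Birkhoff attractor \cite{Bir,LeC}. Arnaud, Humili\`ere and Viterbo \cite{AHV} found a definition that makes sense in every dimension. A dissipative conformally exact symplectic map contracts the spectral distance between exact Lagrangians. It therefore has a fixed point in the Humili\`ere completion \cite{Hum}, and one takes the $\gamma$-support \cite{Vit22} of that point. The lecture notes \cite{BM} give an account of this theory.

The result has three parts: the construction of the set, its agreement with Birkhoff's, and its relation to the discounted Hamilton--Jacobi equation. Our aim is to prove all three from one principle, Lemma~\ref{lem:local}: a Hamiltonian supported away from the $\gamma$-support of a generalized brane does not move that brane.

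\medskip
Here are the statements. Let $(M,\omega=-d\lambda)$ be a Liouville manifold: it is exhausted by compact domains along whose boundaries the vector field $\omega$-dual to $\lambda$ points strictly inward. A diffeomorphism $\phi$ is \emph{conformally exact symplectic} (CES) of ratio $a>0$ if $\phi^*\lambda-a\lambda$ is exact. Let $\fL$ be a non-empty Floer theoretic equivalence class of closed connected exact Lagrangians, and $\LL$ the set of their branes. The spectral completions are written $\hatL$ and $\hatLL$; definitions are in Section~\ref{sec:prelim}. In the cotangent bundle of a closed connected manifold $N$ there is only one class \cite{FSS,Kra}.

\begin{thm}[{\cite[Theorems 1.1 and 3.1]{AHV}}]\label{th:main}
Let $\phi$ be a CES diffeomorphism of ratio $a\neq1$ which preserves $\fL$. Each lift of $\phi$ has a unique fixed point in $\hatLL$. Its image $L_\infty\in\hatL$ is the unique fixed point of $\phi$, and
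\[B(\phi)=\gs(L_\infty)\]
is non-empty, closed, $\phi$-invariant and $\gamma$-coisotropic.
\end{thm}

The proof in \cite{AHV} applies Banach's fixed point theorem and quotes the properties of $B(\phi)$ from \cite{Vit22}. We do not improve on the fixed point step, and for this first theorem our route is theirs. The only gain is that the quoted theory is replaced by the short Section~\ref{sec:support}. The substantial simplifications are in the next two theorems, which identify $B(\phi)$.

\begin{thm}[{\cite[Theorem 1.3]{AHV}}]\label{th:annulus}
Let $\phi$ be an embedding of $\A=\bS^1\times[-1,1]$ into its interior, homotopic to the identity, with $\phi^*\omega=a\omega$ and $0<a<1$. Then $B(\phi)$ is the classical Birkhoff attractor of $\phi$.
\end{thm}

As in \cite{AHV}, we translate the iterates of the boundary circles to make them exact. There, their convergence to $L_\infty$ comes from a fixed point theorem for a sequence of varying contractions. The proof then uses a separation theorem from \cite{Vit22} and an area argument on the complement of $B(\phi)$. Here the convergence, with a rate, is read off from the single identity \eqref{eq:speed}. The opposite inclusion follows from a vertical translation.

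\begin{thm}[{\cite[Theorem 1.5]{AHV}}]\label{th:HJ}
Let $H:T^*N\to\R$ be a Tonelli Hamiltonian, let $\alpha>0$, and let $u_H$ be the viscosity solution of
\begin{equation}\label{eq:HJ}
\alpha u(q)+H(q,du(q))=0.
\end{equation}
If $u_H$ is differentiable at $q$, then $(q,du_H(q))\in B(\phi^1_{-H,\alpha})$, where $\phi^t_{-H,\alpha}$ is the flow of $\dot q=\partial_pH$, $\dot p=-\partial_qH-\alpha p$.
\end{thm}

The original proof uses graph selectors, the equality of variational and viscosity solutions from \cite{Roo}, and a superdifferential estimate along infinite minimizers. It then studies an action function on the global attractor under conjugacy, and builds a special conjugating map from a generating function. We need none of these as input. A bump $h$ supported away from the attractor does not change the fixed point, and the fixed point determines the solution. So $u_{H+h}=u_H$, and \eqref{eq:HJ} forces $h$ to vanish on the graph of $du_H$.

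That such a bump preserves the fixed point was observed by Zavidovique \cite[Appendix A]{AHV}, who used a large bump to obtain non-convex counterexamples. Our observation is that a small bump proves the theorem. That the fixed point determines the solution is a form of Joukovskaia's theorem (see \cite{Roo}); we prove it in Proposition~\ref{prop:min}.

The last statement is independent of the theory of supports.

\begin{thm}[{\cite[Theorem 1.8]{AHV}}]\label{th:NLC}
Let $M$ be the completion of a Liouville domain and let $L_0,L_1\in\fL$. Some element of the spectral completion of $\Ham(M)$ sends $L_0$ to $L_1$.
\end{thm}

We do not revisit the results of \cite{AHV} on the cohomology of $\gamma$-supports or on the limit $\alpha\to0$.

\section{Preliminaries on the spectral distance and supports}\label{sec:prelim}

Everything is smooth, except at the end of Section~\ref{sec:HJ}, where we treat $C^2$ Hamiltonians.

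\subsection{Branes and lifts}

Put $\theta=dz-\lambda$ on $M\times\R$. A \emph{brane} is an exact Lagrangian together with a primitive $f$ of $\lambda$ on it; gradings play no role here. We identify a brane with the graph of $f$, on which $\theta$ vanishes. The shift $T_s$ adds $s$ to $z$. In $T^*N$ we write $\Gamma_f$ for the brane $\{(q,df(q),f(q))\}$. The \emph{speed} of a path of branes, parametrized by embeddings $j_s$ into $M\times\R$, is the function $\theta(\partial_sj_s)$.

A \emph{lift} of a CES map $\phi$ is a map $\Phi(x,z)=(\phi(x),az+S(x))$ with $dS=\phi^*\lambda-a\lambda$. It satisfies $\Phi^*\theta=a\theta$, so it acts on branes.

For a Hamiltonian $H_t$ and a constant $\alpha$, let $\phi^t_{H,\alpha}$ be the flow of the vector field $W$ with $\iota_W\omega=-dH_t+\alpha\lambda$. The equation $\dot z=\lambda(W)+H_t-\alpha z$ defines a lift $\Phi^t_{H,\alpha}$ of ratio $e^{-\alpha t}$. It is the contact isotopy with contact Hamiltonian $H_t-\alpha z$. We omit $\alpha$ when it is zero. The group $\Ham(M)$ consists of the maps $\phi_h^1$ with $h$ compactly supported. Comparing contact Hamiltonians gives the usual composition formula
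\begin{equation}\label{eq:comp}
\Phi^t_{H+h,\alpha}=\Phi^t_{H,\alpha}\circ\Phi^t_k,\qquad k_t=e^{\alpha t}\,h_t\circ\phi^t_{H,\alpha}.
\end{equation}

\subsection{Spectral invariants}

For $\Lambda,\Lambda'\in\LL$, let $\ell(\Lambda,\Lambda')$ be the spectral invariant of the unit class in Floer cohomology. By duality, that of the top class is $-\ell(\Lambda',\Lambda)$. The formulas
\begin{align*}
\gamma(\Lambda,\Lambda')&=-\ell(\Lambda,\Lambda')-\ell(\Lambda',\Lambda),\\
c(\Lambda,\Lambda')&=\max\{0,-\ell(\Lambda,\Lambda')\}+\max\{0,-\ell(\Lambda',\Lambda)\}
\end{align*}
define metrics on $\fL$ and $\LL$ respectively, with completions $\hatL$ and $\hatLL$.

We use the following standard properties, which are also the starting point of \cite{AHV}. See \cite{Vit92,Oh,Lec,MVZ,HLS,LZ}, and \cite{FS} for the spectral norm $\gamma(\psi)$ of $\psi\in\Ham(M)$.

\begin{enumerate}
\item[(P1)] \textsc{Spectrality.} $\ell(\Lambda,\Lambda')=z-z'$ for some $(x,z)\in\Lambda$ and $(x,z')\in\Lambda'$. In $T^*N$, $\ell(\Gamma_w,\Gamma_f)=\min(w-f)$.
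\item[(P2)] \textsc{Triangle inequality.} $\ell(\Lambda,\Lambda'')\geq\ell(\Lambda,\Lambda')+\ell(\Lambda',\Lambda'')$.
\item[(P3)] \textsc{Invariance.} $\ell(T_s\Lambda,\Lambda')=\ell(\Lambda,\Lambda')+s$, and $\ell(\Phi\Lambda,\Phi\Lambda')=a\,\ell(\Lambda,\Lambda')$ for a lift $\Phi$ of ratio $a$.
\item[(P4)] \textsc{Hofer continuity.} If $(\Lambda_s)_{s\in[0,1]}$ has speed $k_s$, then
\[\int_0^1\min k_s\,ds\leq\ell(\Lambda_1,\Lambda')-\ell(\Lambda_0,\Lambda')\leq\int_0^1\max k_s\,ds.\]
\item[(P5)] \textsc{Comparison.} $\gamma(\psi L,L)\leq\gamma(\psi)\leq\|\psi\|_{\mathrm{Hofer}}$ for $L\in\fL$ and $\psi\in\Ham(M)$.
\end{enumerate}

Property (P4) is often stated for ambient Hamiltonians. To get our version, shift the path so that each $k_s$ takes the value $0$, then extend $k_s$ to a compactly supported Hamiltonian with the same extrema. Since $\ell(\Lambda,\Lambda)=0$, (P4) gives
\begin{equation}\label{eq:length}
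\gamma(\Lambda_0,\Lambda_1)\leq c(\Lambda_0,\Lambda_1)\leq2\int_0^1\max|k_s|\,ds.
\end{equation}

By (P2), $\ell$ is Lipschitz for $c$. So $\ell$ and $\gamma$ extend to $\hatLL$, and $\gamma(X,Y)$ is the distance between the images of $X$ and $Y$ in $\hatL$. Lifts preserving $\LL$ act on $\hatLL$, and (P3) and (P5) persist by continuity. If $\gamma(X,Y)=0$, then $X=T_sY$ with $s=\ell(X,Y)$, because both terms of $c(X,T_sY)$ vanish.

\subsection{Locality of the \texorpdfstring{$\gamma$}{gamma}-support}\label{sec:support}

We say that a Hamiltonian is \emph{supported in} an open set $U$ if it has compact support in $[0,1]\times U$.

\begin{defn}[\cite{Vit22}]
The set $\gs(X)$, for $X\in\hatLL$, consists of the points each of whose neighborhoods supports a Hamiltonian $h$ with $\gamma(\Phi^1_hX,X)>0$.

A closed set $V$ is \emph{$\gamma$-coisotropic} if each of its points is the center of a ball $D$ with the following property. For every smaller concentric ball $D'$ there is $\delta>0$ such that $\gamma(\psi)>\delta$ whenever $\psi\in\Ham(M)$ is supported in $D$ and $\psi(V)\cap D'=\emptyset$.
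\end{defn}

The set $\gs(X)$ is closed and depends only on the image of $X$ in $\hatL$. For a smooth brane it is contained in the underlying Lagrangian. A CES map $\phi$ conjugates the Hamiltonian isotopies supported in $U$ to those supported in $\phi(U)$, so
\begin{equation}\label{eq:equiv}
\gs(\Phi X)=\phi(\gs(X)).
\end{equation}

The next lemma and its corollary go back to Viterbo \cite{Vit22}. The second paragraph of the proof is the usual argument for Banyaga's fragmentation lemma \cite{Ban}.

\begin{lem}[Locality]\label{lem:local}
If $h$ is supported in $M\setminus\gs(X)$, then $\Phi_h^tX=X$ for all $t\in[0,1]$.
\end{lem}

\begin{proof}
Call an open set \emph{inert} if the conclusion holds for all $h$ supported in it. Let $x\notin\gs(X)$. After a small Hamiltonian perturbation, some brane $\Lambda\in\LL$ lies over a Lagrangian missing $x$. If $h$ is supported close enough to $x$, then $\Phi_h^t\Lambda=\Lambda$ and $\Phi^t_hX=T_sX$ for some $s$. By (P3),
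\[\ell(X,\Lambda)=\ell(T_sX,\Lambda)=\ell(X,\Lambda)+s.\]
Thus $s=0$, and $x$ has an inert neighborhood.

By compactness of supports, it remains to see that the union of two inert sets $U,V$ is inert. Write $h=h'+h''$ with $h'$ supported in $U$ and $h''$ in $V$. By \eqref{eq:comp}, $\Phi_h^t=\Phi^t_{h'}\Phi^t_k$, where $k_t=h''_t\circ\phi^t_{h'}$ is supported in $V$ for $t$ in some interval $[0,\varepsilon]$. Both factors then fix $X$. The same $\varepsilon$ works from every initial time, so finitely many steps cover $[0,1]$.
\end{proof}

\begin{cor}\label{cor:local}
Let $X\in\hatLL$.
\begin{enumerate}
\item[(a)] The set $\gs(X)$ meets every $L\in\fL$.
\item[(b)] If an open set $U$ meets $\gs(X)$, there is $\delta>0$ such that $U$ meets $\gs(Y)$ whenever $\gamma(X,Y)\leq\delta$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Otherwise take $h$ equal to $1$ near $L$ and supported off $\gs(X)$. Then $\Phi^1_h$ fixes $X$ and shifts any brane $\Lambda$ over $L$ by $1$. By (P3), $\ell(\Lambda,X)=\ell(\Lambda,X)+1$, which is absurd.

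(b) Take $h$ supported in $U$ with $3\delta:=\gamma(\Phi_h^1X,X)>0$. If $U$ misses $\gs(Y)$, the isometry $\Phi^1_h$ fixes $Y$, and so $3\delta\leq2\gamma(X,Y)$.
\end{proof}

\section{The Birkhoff attractor in any dimension}

\subsection{Proof of Theorem \ref{th:main}}

By (P3), a lift $\Phi$ multiplies $c$ by $a$, and $\phi$ multiplies $\gamma$ by $a$. Banach's theorem, applied to these maps or to their inverses, gives unique fixed points $X_\infty\in\hatLL$ and $L_\infty\in\hatL$. By uniqueness $X_\infty$ lies over $L_\infty$.

The closed set $B=\gs(X_\infty)$ is invariant by \eqref{eq:equiv} and non-empty by Corollary~\ref{cor:local}(a). Let $U$ be any open set meeting $B$, and take $\delta$ from Corollary~\ref{cor:local}(b). If $\psi=\phi^1_h\in\Ham(M)$ satisfies $\psi(B)\cap U=\emptyset$, then $U$ misses $\gs(\Phi_h^1X_\infty)$. By (P5),
\[\gamma(\psi)\geq\gamma(\Phi^1_hX_\infty,X_\infty)>\delta.\]
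Hence $B$ is $\gamma$-coisotropic.\qed

\subsection{The annulus: proof of Theorem \ref{th:annulus}}

We first recall what the two sets in the statement are. Let $\bS^1=\R/\mathbb Z$, $Z_s=\bS^1\times\{s\}$ and $\tau_s(q,p)=(q,p+s)$. The integral of $p\,dq$ over $\phi(Z_s)$ has the form $as+b$, and lies in $(-1,1)$ by Stokes' formula. So $s\mapsto as+b$ has a fixed point in $(-1,1)$. After a vertical translation we may assume that
\[\A=\bS^1\times[p_-,p_+],\qquad p_-<0<p_+,\qquad\phi^*\lambda-a\lambda\ \text{is exact}.\]
Isotopy extension and Moser's argument extend $\phi$ to a CES diffeomorphism of $T^*\bS^1$, which defines $B=B(\phi)$. The extension is irrelevant, since $L_\infty=\lim\phi^k(Z_0)$.

The complement of $\phi^k(\A)$ in $T^*\bS^1$ has an upper and a lower component $U_k^\pm$, bounded by $\phi^k(Z_{p_\pm})$. The increasing unions $U^\pm=\bigcup_kU_k^\pm$ are open, connected and disjoint. The classical Birkhoff attractor is
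\[C=\overline{U^+}\cap\overline{U^-}.\]

\begin{proof}[Proof that $B\subset C$]
Lift $\phi|_\A$ to the universal cover, and let $m$ bound the horizontal displacement of this lift. Fix $k$, write $\phi^k(q,s)=(Q,P)$, and choose $S:\A\to\R$ with $dS=P\,dQ-a^ks\,dq$. Then $Q-q$ is a function on $\A$, and $|Q-q|\leq km$. The map
\[j(q,s)=\big(Q,\ P-a^ks,\ S-a^ks\,(Q-q)\big)\in T^*\bS^1\times\R\]
satisfies
\begin{equation}\label{eq:speed}
j^*\theta=-a^k(Q-q)\,ds.
\end{equation}
So $s\mapsto j(\cdot,s)$ is a path of branes over the circles $\tau_{-a^ks}\phi^k(Z_s)$, with speed at most $mka^k$ in absolute value. By \eqref{eq:length}, the circles $L_k^\pm=\tau_{-a^kp_\pm}\phi^k(Z_{p_\pm})$ satisfy
\[\gamma\big(L_k^\pm,\phi^k(Z_0)\big)\leq4mka^k.\]
They therefore converge to $L_\infty$. By Corollary~\ref{cor:local}(b), every neighborhood of a point of $B$ meets $L_k^\pm$ for all large $k$. As $L_k^\pm$ lies within distance $2a^k$ of $\overline{U^\pm}$, we get $B\subset\overline{U^\pm}$.
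\end{proof}

\begin{proof}[Proof that $C\subset B$]
By the first inclusion, $B$ is compact and misses $U^\pm$. Suppose that an open disc $D$ around a point of $C$ misses $B$. The connected open set $U^+\cup D\cup U^-$ contains a proper path from one end of the cylinder to the other, and this path avoids $B$. A loop disjoint from such a path has degree zero, so $dq$ is exact on the complement of the path.

Hence there is a compactly supported $h$ with $dh=dq$ near $B$. The isotopy generated by $h\circ\tau_{-t}$ agrees with $\tau_t$ on $B$. By \eqref{eq:equiv}, $\tau_t(B)$ is a $\gamma$-support for every $t\geq0$. For large $t$ it misses the zero section, which contradicts Corollary~\ref{cor:local}(a).
\end{proof}

\section{The attractor and the discounted Hamilton--Jacobi equation}\label{sec:HJ}

In this section $M=T^*N$, $\alpha>0$ is fixed, and $H$ is Tonelli: it is $C^2$, fiberwise superlinear, and $\partial^2_pH$ is positive definite. We take $H$ smooth until the end of Section~\ref{sec:proofHJ}.

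\subsection{The discounted solution and the fixed point}

Let $\mathsf L(q,v)=\max_p(p\cdot v-H(q,p))$. For smooth curves $\xi:[0,t]\to N$, set
\[\mathcal A(\xi)=\int_0^te^{\alpha(s-t)}\,\mathsf L(\xi(s),\dot\xi(s))\,ds,\qquad u^t(q)=\inf_{\xi(t)=q}\mathcal A(\xi).\]
We use two classical facts about the viscosity solution (see \cite{DFIZ}). It satisfies \eqref{eq:HJ} wherever it is differentiable, and it is the uniform limit of $u^t$ as $t\to+\infty$.

The damped flow need not be complete, so, as in \cite{AHV}, we modify $H$ at infinity. Put $R=\max H(\cdot,0)$. Along orbits, convexity gives
\[\dot H=-\alpha\,p\cdot\partial_pH\leq-\alpha(H-R).\]
Forward orbits of the zero section thus stay in $\{H\leq R\}$. Fix a compactly supported $\chi:T^*N\to[0,1]$ equal to $1$ near $\{H\leq R+2\}$, and let
\[\psi_H^t=\phi^t_{-\chi H,\alpha},\qquad\Psi_H^t=\Phi^t_{-\chi H,\alpha}.\]
These flows are complete. The contractions $\Psi_H^t$, $t>0$, commute, so they all have the same unique fixed point
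\[X_H=\lim_{t\to+\infty}\Psi_H^t\Gamma_0=\lim_{t\to+\infty}\Phi^t_{-H,\alpha}\Gamma_0.\]
The last expression does not depend on how $H$ is modified at infinity, and $B(\phi^1_{-H,\alpha})=\gs(X_H)$. The same $\chi$ serves for every Tonelli Hamiltonian $K$ with $\sup|K-H|\leq1$.

\subsection{The fixed point determines the solution}

We use the familiar description of a convex Hamiltonian as a supremum of affine ones.

\begin{prop}\label{prop:min}
For every $f\in C^\infty(N)$ we have $\ell(X_H,\Gamma_f)=\min(u_H-f)$. In particular, $u_H=\sup\{f:\ell(X_H,\Gamma_f)\geq0\}$ depends only on $X_H$.
\end{prop}

\begin{proof}
It is enough to prove that $\ell(\Psi_H^t\Gamma_0,\Gamma_f)=\min(u^t-f)$ for each $t>0$.

Along orbits starting on $\Gamma_0$ we have $\dot z=\mathsf L(q,\dot q)-\alpha z$. At a point $(q,p,z)$ of $\Psi^t_H\Gamma_0$, the number $z$ is therefore the action of a curve ending at $q$, so $z\geq u^t(q)$. By (P1), $\ell(\Psi_H^t\Gamma_0,\Gamma_f)\geq\min(u^t-f)$.

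Conversely, given $\xi:[0,t]\to N$, choose a time-dependent vector field $V_s$ on $N$ having $\xi$ as an integral curve. Put
\[G_s(q,p)=p\cdot V_s(q)-\mathsf L(q,V_s(q))\leq H(q,p).\]
The isotopy $F^s=\Phi^s_{-G,\alpha}$ is complete, since its equations are affine in $(p,z)$. It satisfies $\dot q=V_s(q)$ and $\dot z=\mathsf L(q,\dot q)-\alpha z$. Hence $F^t\Gamma_0$ projects diffeomorphically to $N$, and equals $\Gamma_w$ for a function $w$ with $w(\xi(t))=\mathcal A(\xi)$.

The path $s\mapsto F^t(F^s)^{-1}\Psi_H^s\Gamma_0$, $s\in[0,t]$, goes from $\Gamma_w$ to $\Psi_H^t\Gamma_0$. Its speed, as a function on the zero section, is $e^{\alpha(s-t)}(G_s-H)\circ\psi_H^s\leq0$. By (P4) and (P1),
\[\ell(\Psi^t_H\Gamma_0,\Gamma_f)\leq\min(w-f)\leq\mathcal A(\xi)-f(\xi(t)).\]
Now take the infimum over $\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{th:HJ}}\label{sec:proofHJ}

Suppose that $x=(q,du_H(q))$ is not in $B=\gs(X_H)$. Choose an autonomous $h$ supported in $M\setminus B$ with $h(x)\neq0$, so small in $C^2$ that $|h|\leq\frac12$ and $H+h$ is Tonelli. By \eqref{eq:comp},
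\[\Psi^t_{H+h}=\Psi^t_H\circ\Phi_k^t,\qquad k_t=-e^{\alpha t}(\chi h)\circ\psi^t_H.\]
For $t$ in some interval $[0,\varepsilon]$, the Hamiltonian $k_t$ is supported in $M\setminus B$. Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:same}
\Psi^\varepsilon_{H+h}X_H=\Psi^\varepsilon_HX_H.
\end{equation}
The right side is $X_H$, so $X_{H+h}=X_H$ by uniqueness of the fixed point. By Proposition~\ref{prop:min}, $u_{H+h}=u_H$. At the point $q$, the two Hamilton--Jacobi equations now read
\[\alpha u_H(q)+H(x)=0=\alpha u_H(q)+H(x)+h(x).\]
This contradicts $h(x)\neq0$, and proves the theorem for smooth $H$.

If $H$ is only $C^2$, its flow acts on $\hatLL$ by continuity. Indeed, for smooth $K,K'$, formulas \eqref{eq:comp} and \eqref{eq:length} give
\[c(\Psi_K^tY,\Psi^t_{K'}Y)\leq\tfrac2\alpha\sup|K-K'|\qquad(Y\in\hatLL,\ t\geq0).\]
Take smooth Tonelli $H_n$ converging to $H$ uniformly and in $C^2_{\mathrm{loc}}$. Then $\Psi^t_H=\lim\Psi^t_{H_n}$ and $X_H=\lim X_{H_n}$. The formula for $u^t$ shows that $u_{H_n}\to u_H$ uniformly. So Proposition~\ref{prop:min} holds for $H$, and likewise for $H+h$.

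The vector fields generating $\psi^t_{H_n}$ are locally bounded uniformly in $n$. The argument above therefore gives $\Psi^\varepsilon_{H_n+h}X_H=\Psi^\varepsilon_{H_n}X_H$ with $\varepsilon$ independent of $n$. In the limit we get \eqref{eq:same}, and we conclude as before.\qed

\section{The weak nearby Lagrangian theorem}

The idea of conjugating two contractions is from \cite[Section 7]{AHV}. Writing the conjugacy as an explicit limit avoids the modified Liouville forms and the fixed point argument in the completed group that are used there.

\begin{proof}[Proof of Theorem \ref{th:NLC}]
Let $\rho=\phi^1_{0,1}$ be the time-one map of the Liouville flow, of ratio $a=e^{-1}$. This flow moves $L_i$ through exact Lagrangians, so $\rho(L_i)=g_i(L_i)$ for some $g_i\in\Ham(M)$. The CES map $\sigma_i=g_i^{-1}\rho$ has ratio $a$ and fixes $L_i$. Put $g=\sigma_1\sigma_0^{-1}=g_1^{-1}g_0$ and $v_k=\sigma_1^k\sigma_0^{-k}$. Then
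\[v_0=\mathrm{id},\qquad v_{k+1}=v_k\circ(\sigma_0^k\,g\,\sigma_0^{-k}).\]
If $h$ generates $g$, then $a^kh\circ\sigma_0^{-k}$ generates the last factor. So $(v_k)$ is a Cauchy sequence in $\Ham(M)$ for Hofer's metric, and hence for $\gamma$ by (P5). Its limit sends $L_0$ to $L_1$, because
\[\gamma(v_kL_0,L_1)=\gamma(\sigma_1^kL_0,\sigma_1^kL_1)=a^k\gamma(L_0,L_1)\longrightarrow0.\qedhere\]
\end{proof}

\end{document}
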